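\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand\re{\operatorname{Re}}
\newcommand\ii{\mathrm i}
\newcommand\al{\alpha}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\ph{\varphi}
\newcommand\si{\sigma}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\C{\mathbb C}
\newcommand\Sch{\mathcal S_2}

\begin{document}
\title{Facial behaviour on the bidisk via Julia's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Agler, McCarthy and Young: an analytic function bounded by $1$ on the bidisk that satisfies Carath\'eodory's condition at one point of a face has a constant value and a constant angular gradient on that face. The proof starts from Schwarz's lemma and consists of two applications of Julia's inequality. It also yields the parametrization of the functions with a given value and gradient on a face, and it works unchanged on the polydisk.\footnote{MSC Classification: 32A40 (primary), 30C80 (secondary).}
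\end{abstract}

\section{Introduction}\label{intro}
Let $\D$ be the open unit disk, $\T$ the unit circle and $\Sch$ the Schur class of the bidisk, which consists of the analytic functions $\ph$ on $\D^2$ with $|\ph|\le 1$. Write $\|\la\|=\max\{|\la^1|,|\la^2|\}$. A boundary point $\tau$ of $\D^2$ is called a {\em $B$-point for} $\ph\in\Sch$ when
\begin{equation}\label{cc}
\al=\liminf_{\la\to\tau}\frac{1-|\ph(\la)|}{1-\|\la\|}
\end{equation}
is finite. Agler, McCarthy and Young \cite[Theorem 3.2]{facial} showed that a single $B$-point $\tau\in\T\times\D$ determines $\ph$ to first order on the entire {\em face} $\{\tau^1\}\times\D$: at every point of the face, $\ph$ has the same nontangential limit $\ph(\tau)$ and the same angular gradient $(\ph(\tau)\overline{\tau^1}\al,0)^T$. Their proof rests on the existence of Hilbert space models \cite{ag90}, on several results from \cite{amy} about the boundary behaviour of models, and on a normal families argument.

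Other routes to the theorem are available. One can combine Julia's inequality with Abate's Julia--Wolff--Carath\'eodory theorem for polydisks \cite[Theorem 4.1]{ab98}, whose proof needs a Lindel\"of principle in several variables. Luger and Nedic \cite[Corollary 3.5]{ln16}, \cite[Corollaries 2.4 and 3.5]{ln18} deduce a closely related half-plane statement from an integral representation: the residue of a Pick function in one variable is independent of the others, and the corresponding pole can be split off. For functions that are $C^1$ up to the boundary, Bayart and Dorval \cite[Lemma 2.1]{bd} obtain the constancy from the one-variable Julia--Carath\'eodory theorem.

Our aim is to prove the full theorem from Schwarz's lemma alone. We use no models, integral representations, normal families or Lindel\"of principle, and we do not assume the one-variable theorem. The idea is as follows. Julia's inequality says that a certain multiple of a Poisson kernel can be subtracted from a positive function built from $\ph$, leaving a non-negative remainder. The definition of $\al$ shows that no larger multiple can be. If the remainder affected the derivative at any point of the face, then Julia's inequality, applied to the remainder, would allow us to subtract more.

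Julia's inequality \cite{ju20} is known for the polydisk \cite{wl87,jaf93,ab98}, and the proof we include is the usual one. The subtraction is also old. It is Julia's reduction, which is used in \cite{facial} after the constancy theorem has been proved, and it underlies the one-variable arguments of Wolff \cite{wo26}, Carath\'eodory \cite{car29} and Landau and Valiron \cite{lv29}, in which the remainder is then estimated. The simplification offered here is to replace that estimate by a second use of Julia's inequality. This treats all points of the face, and all nontangential approaches to them, at one stroke.

Section \ref{notation} fixes terminology, and Section \ref{julia} derives Julia's inequality from Schwarz's lemma. The main result, Theorem \ref{main}, is proved in Section \ref{faces}. In Section \ref{param} we read off a parametrization from the proof and comment on higher dimensions.

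\section{Notation and definitions}\label{notation}
The closed unit disk is denoted by $\Delta$. For $z\in\Delta\setminus\{1\}$ let
\[
H(z)=\frac{1+z}{1-z}=\frac{2}{1-z}-1,\qquad P(z)=\re H(z)=\frac{1-|z|^2}{|1-z|^2}.
\]
Then $H$ is a bijection of $\Delta\setminus\{1\}$ onto the closed right half-plane, with inverse $w\mapsto (w-1)/(w+1)$.

A set $S\subset\D^2$ approaches a boundary point $\si$ {\em nontangentially} if $\si$ lies in its closure and, for some $c>0$,
\begin{equation}\label{nt}
\|\la-\si\|\le c\,(1-\|\la\|)\qquad\mbox{for all }\la\in S.
\end{equation}
When $\ph$ has the same limit at $\si$ along all such sets, we call this limit $\ph(\si)$.

\begin{definition}
A boundary point $\si$ of $\D^2$ is a {\em $C$-point for} $\ph\in\Sch$ if there are $\omega\in\T$ and $\eta^1,\eta^2\in\C$ for which
\[
\ph(\la)=\omega+\eta^1(\la^1-\si^1)+\eta^2(\la^2-\si^2)+o(\|\la-\si\|)
\]
as $\la\to\si$ in each set that approaches $\si$ nontangentially. The vector $\nabla\ph(\si)=(\eta^1,\eta^2)^T$ is then the {\em angular gradient} of $\ph$ at $\si$.
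\end{definition}

\section{Julia's inequality on a face}\label{julia}
The pseudohyperbolic distance $\de(z,w)=|z-w|/|1-\bar wz|$ on $\D$ is invariant under automorphisms and satisfies
\begin{equation}\label{ident}
1-\de(z,w)^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar wz|^2}.
\end{equation}
Every analytic $f:\D^2\to\D$ obeys the Schwarz--Pick inequality
\begin{equation}\label{sp}
\de(f(\la),f(\mu))\le\max_{j=1,2}\de(\la^j,\mu^j).
\end{equation}
Indeed, composition with automorphisms of $\D$ reduces (\ref{sp}) to the case that $\mu=0$ and $f(0)=0$, where it is Schwarz's lemma for $\zeta\mapsto f(\zeta\la/\|\la\|)$.

\begin{proposition}[Julia's inequality]\label{jul}
Let $f\in\Sch$ be non-constant, and let $(\mu_n)$ be a sequence in $\D^2$ that converges to a point $\si\in\{1\}\times\D$. Suppose that
\[
f(\mu_n)\to1\qquad\mbox{and}\qquad\limsup_{n\to\infty}\frac{1-|f(\mu_n)|}{1-\|\mu_n\|}\le a<\infty.
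\]
Then $a>0$ and $P(f(\la))\ge P(\la^1)/a$ for all $\la\in\D^2$.
\end{proposition}

\begin{proof}
By the maximum principle, $|f|<1$. Fix $\la\in\D^2$. We have $\de(\la^1,\mu_n^1)\to1$, whereas $\de(\la^2,\mu_n^2)\to\de(\la^2,\si^2)<1$. Thus, for large $n$, the maximum in (\ref{sp}) with $\mu=\mu_n$ occurs at $j=1$, and (\ref{ident}) gives
\[
\frac{1-|f(\mu_n)|^2}{1-|\mu_n^1|^2}\cdot\frac{1-|f(\la)|^2}{|1-\overline{f(\mu_n)}f(\la)|^2}\ \ge\ \frac{1-|\la^1|^2}{|1-\overline{\mu_n^1}\la^1|^2}.
\]
Since $|\mu_n^1|=\|\mu_n\|$ for large $n$, the first factor has upper limit at most $a$. Let $n\to\infty$ to obtain $aP(f(\la))\ge P(\la^1)>0$.
\end{proof}

\section{Facial $B$-points}\label{faces}
An example from \cite{facial} shows what to look for. The function
\begin{equation}\label{example}
\ph(\la)=\frac{1+\la^1+\la^2-3\la^1\la^2}{3-\la^1-\la^2-\la^1\la^2}
\end{equation}
satisfies $H(\ph(\la))=H(\la^1)+H(\la^2)$. Near a point of $\{1\}\times\D$ the first summand has a pole and the second is negligible beside it. We shall see that any facial $B$-point produces a splitting of this kind.

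\begin{theorem}[Agler, McCarthy and Young]\label{main}
Suppose that $\ph\in\Sch$ has a $B$-point $\tau\in\T\times\D$, and define $\al$ by {\rm(\ref{cc})}. Then
\begin{enumerate}
\item[\rm(1)] the closed face $\{\tau^1\}\times\Delta$ consists of $B$-points for $\ph$;
\item[\rm(2)] the open face $\{\tau^1\}\times\D$ consists of $C$-points for $\ph$;
\item[\rm(3)] $\ph(\si)$ exists and equals $\ph(\tau)$ for all $\si\in\{\tau^1\}\times\Delta$;
\item[\rm(4)] $\nabla\ph(\si)=(\ph(\tau)\overline{\tau^1}\al,\,0)^T$ for all $\si\in\{\tau^1\}\times\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\ph$ is constant then $|\ph|=1$, $\al=0$ and all is clear, so suppose it is not. Choose a sequence tending to $\tau$ along which the quotient in (\ref{cc}) tends to $\al$ and $\ph$ tends to a limit $\omega$. Necessarily $\omega\in\T$. On replacing $\ph$ by $\bar\omega\ph(\tau^1\la^1,\la^2)$ we may assume that $\tau^1=\omega=1$. By Proposition \ref{jul}, $\al>0$ and the inequality
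\begin{equation}\label{J}
P(\ph(\la))\ge P(\la^1)/\beta\qquad\mbox{for all }\la\in\D^2
\end{equation}
holds with $\beta=\al$.

\medskip\noindent
(1) and (3). Let $\si\in\{1\}\times\Delta$, and let $\beta>0$ be any number for which (\ref{J}) holds. As $P(z)\le2/|1-z|$ on $\D$, we have
\begin{equation}\label{bound}
|1-\ph(\la)|\le2\beta\,\frac{|1-\la^1|^2}{1-|\la^1|^2}.
\end{equation}
In particular
\[
\frac{1-|\ph(r\si)|}{1-\|r\si\|}\le\frac{2\beta}{1+r}\to\beta\qquad\mbox{as }r\to1-.
\]
This proves (1). The case $\si=\tau$ gives $\al\le\beta$, so that
\begin{equation}\label{least}
\al\mbox{ is the least positive }\beta\mbox{ for which (\ref{J}) holds.}
\end{equation}
On a set satisfying (\ref{nt}) we have $|1-\la^1|\le c(1-|\la^1|)$, and so (\ref{bound}) yields $|1-\ph(\la)|\le2\beta c\,|1-\la^1|$. Hence $\ph(\si)=1$, which proves (3).

\medskip\noindent
(2) and (4). By (\ref{J}), the analytic function $H(\ph(\la))-H(\la^1)/\al$ has non-negative real part. There is therefore a function $\psi\in\Sch$, omitting the value $1$, such that
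\begin{equation}\label{split}
H(\ph(\la))=H(\la^1)/\al+H(\psi(\la)).
\end{equation}
Add $1$ to each side and multiply by $(1-\la^1)/2$:
\begin{equation}\label{quot}
\frac{1-\la^1}{1-\ph(\la)}=\frac{1+\la^1}{2\al}+\frac{1-\la^1}{1-\psi(\la)}.
\end{equation}
Let $S$ approach a point $\si\in\{1\}\times\D$ nontangentially, with constant $c$ in (\ref{nt}). We claim that the last term of (\ref{quot}) tends to $0$ as $\la\to\si$ in $S$. If it does not, there are $M>0$ and points $\mu_n\to\si$ in $S$ with
\[
|1-\psi(\mu_n)|\le M|1-\mu_n^1|\le Mc\,(1-\|\mu_n\|).
\]
Then $\psi(\mu_n)\to1$, so $\psi$ is non-constant, and Proposition \ref{jul} applies to $\psi$ with $a=Mc$. Taking real parts in (\ref{split}), we find that
\[
P(\ph(\la))\ge\left(\frac1\al+\frac1{Mc}\right)P(\la^1)\qquad\mbox{for all }\la\in\D^2,
\]
contrary to (\ref{least}). This proves the claim.

The left side of (\ref{quot}) thus tends to $1/\al$, which is to say that
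\[
\ph(\la)=1+\al(\la^1-1)+o(|\la^1-1|)\qquad\mbox{as }\la\to\si\mbox{ in }S.
\]
Hence $\si$ is a $C$-point and $\nabla\ph(\si)=(\al,0)^T$. Undoing the rotations multiplies this vector by $\omega\overline{\tau^1}=\ph(\tau)\overline{\tau^1}$.
\end{proof}

\begin{remark}\label{corner}\rm
The second application of Proposition \ref{jul} requires $|\si^2|<1$, and statement (2) can fail on the rim of the face, as was observed in \cite{facial}. For the function (\ref{example}) and $s,t>0$,
\[
\frac{1-\ph(1-\varepsilon s,1-\varepsilon t)}{\varepsilon}\to\frac{st}{s+t}\qquad\mbox{as }\varepsilon\to0+.
\]
The limit is not linear in $(s,t)$, so $(1,1)$ is not a $C$-point.
\end{remark}

\section{A parametrization theorem}\label{param}
The splitting (\ref{split}) already contains the description of all functions with given data on a face. The next statement is a disk form of the parametrization in \cite[Section 6]{facial}.

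\begin{theorem}\label{par}
Fix $\tau\in\T\times\D$, $\omega\in\T$ and $\al>0$. A function $\ph$ belongs to $\Sch$, has a $B$-point at $\tau$ and satisfies $\ph(\tau)=\omega$, $\nabla\ph(\tau)=(\omega\overline{\tau^1}\al,0)^T$ if and only if
\begin{equation}\label{formula}
H(\bar\omega\ph(\la))=H(\overline{\tau^1}\la^1)/\al+g(\la)
\end{equation}
for some analytic function $g$ on $\D^2$ with $\re g\ge0$ and
\begin{equation}\label{gcond}
\lim_{r\to1-}(1-r)\,g(r\tau^1,\tau^2)=0.
\end{equation}
\end{theorem}

\begin{proof}
Rotate so that $\tau^1=\omega=1$. If (\ref{formula}) holds and $\ph(\tau)=1$ then, on multiplying (\ref{formula}) at $\la=(r,\tau^2)$ by $1-r$, we see that (\ref{gcond}) is equivalent to
\begin{equation}\label{radial}
\lim_{r\to1-}\frac{1-\ph(r,\tau^2)}{1-r}=\al.
\end{equation}

Suppose that $\ph$ has the stated properties. Then $\ph$ is non-constant, (\ref{radial}) holds, and by Theorem \ref{main} the number $\al$ is the lower limit in (\ref{cc}). Equation (\ref{split}) gives (\ref{formula}) with $g=H\circ\psi$, and (\ref{gcond}) follows.

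Conversely, let $g$ be as described. The right side of (\ref{formula}) has positive real part, and so defines an analytic $\ph:\D^2\to\D$ that satisfies (\ref{J}) with $\beta=\al$. By (\ref{bound}), $\tau$ is a $B$-point and $\ph(\tau)=1$. Theorem \ref{main} shows that $\nabla\ph(\tau)$ exists and has second component $0$, and by (\ref{radial}) its first component is $\al$.
\end{proof}

The authors of \cite{facial} end by asking about the polydisk $\D^d$ for $d>2$, where a Schur function need not have a model. Inequality (\ref{sp}) holds on $\D^d$ with the same proof, and everything above remains valid if $\la^2$ is read as a point of $\D^{d-1}$. Theorems \ref{main} and \ref{par} are therefore true for the whole Schur class of $\D^d$ and the faces $\{\tau^1\}\times\D^{d-1}$, all components of the gradient after the first being zero. At points with two unimodular coordinates a $B$-point need not be a $C$-point, as one sees by regarding the function in Remark \ref{corner} as a function of $d$ variables.

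\end{document}
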